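\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand\bB{{\mathbf B}}
\newcommand\bC{{\mathbf C}}
\newcommand\bG{{\mathbf G}}
\newcommand\bH{{\mathbf H}}
\newcommand\bL{{\mathbf L}}
\newcommand\bM{{\mathbf M}}
\newcommand\bS{{\mathbf S}}
\newcommand\bT{{\mathbf T}}
\newcommand\bU{{\mathbf U}}
\newcommand\bZ{{\mathbf Z}}
\newcommand\BF{{\mathbb F}}
\newcommand\BQ{{\mathbb Q}}
\newcommand\BR{{\mathbb R}}
\newcommand\BZ{{\mathbb Z}}
\newcommand\cX{{\mathcal X}}
\newcommand\eps{{\varepsilon}}
\newcommand\ad{{\mathrm{ad}}}
\newcommand\sco{{\mathrm{sc}}}
\newcommand\inv{^{-1}}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\GL{GL}
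\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\Ker{Ker}
\title{The Sylow subgroups of a reductive group over a field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Enguehard and Michel described the Sylow $\ell$-subgroups of a finite reductive
group by means of a torus and a complex reflection group. We extend their
description, and the conjugacy of Sylow subgroups, to groups $\bG(k)$ over
infinite fields. We determine the perfect fields over which Sylow's theorem
holds in every linear algebraic group for all primes $\ell$ other than the
characteristic: the condition is that, for each such $\ell$, the field
$k(\mu_{\ell^\infty})$ has no extension of degree divisible by $\ell$. Over any
field containing the $\ell$-th roots of unity (the fourth roots if $\ell=2$), we
prove Sylow's theorem for connected reductive groups which split over an
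extension of degree prime to $\ell$ and for which $\ell$ is pretty good. For
split groups over a global field the last condition is also necessary.
\end{abstract}
\maketitle

\section{Introduction}
\begin{definition}
Let $\bG$ be a smooth linear algebraic group over a field $k$, and let $\ell$ be
a prime other than the characteristic. An {\em $\ell$-subgroup} of $\bG(k)$ is a
subgroup, finite or not, whose elements have $\ell$-power order. The maximal
ones are the {\em Sylow $\ell$-subgroups}. We say that {\em Sylow's theorem
holds} for $\ell$ in $\bG(k)$ if they are conjugate under $\bG(k)$.
\end{definition}
We ask when Sylow's theorem holds, and what the Sylow subgroups are in that
case.

For $k=\BF_q$ only the second question arises. Let $d$ be the order of $q$
modulo $\ell$ (modulo $4$ if $\ell=2$). After work of Gorenstein and Lyons, of
Brou\'e and Malle \cite{BM} and of Malle \cite{malle}, it was shown in
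\cite[Theorem 3.2]{EM}, for descents of scalars of quasi-simple groups, that a
Sylow $\ell$-subgroup normalizes a Sylow $\Phi_d$-torus $\bS$. It is an
extension of the $\ell$-part of $Z^0C_\bG(\bS)(k)$ by a Sylow $\ell$-subgroup of
a complex reflection group $W_\Phi$. The proof compares orders, so it needs
$\bG(k)$ to be finite.

Over infinite fields, Sylow's theorem is known when $k$ is algebraically closed
\cite{Pl}, and the group $\GL_n(k)$ is treated in \cite{Vo} and \cite{LP}. For
linear pseudofinite groups it holds when a Sylow subgroup is finite, and fails
in general \cite{Ug}. Serre \cite{Se} bounds the orders of finite
$\ell$-subgroups over any field; in the analogue of Sylow's theorem which he
obtains for semisimple groups, conjugation takes place over the algebraic
closure.

We prove in Theorem \ref{main} both conjugacy under $\bG(k)$ and the description
of \cite{EM}, in two situations. The first allows all connected reductive groups
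and all primes, over a class of fields which contains the finite fields. The
second restricts the prime, but allows any field containing the $\ell$-th roots
of unity (the fourth roots if $\ell=2$). Theorems \ref{fields} and \ref{primes}
are converses. The former characterizes the perfect fields over which Sylow's
theorem holds for all groups and all $\ell$; the latter characterizes the primes
for which it holds in a given split group over, for instance, a global field
containing those roots of unity. Remark \ref{open} says what is left open. The
Ree and Suzuki groups, also treated in \cite{EM}, are not groups of rational
points and are not considered here.

In place of the order formula we use an induction on centralizers, modelled on
\cite{BS}, which shows that every $\ell$-subgroup normalizes a Sylow
$\Phi_d$-torus. The induction stops only in type $A$, where an argument going
back to Roquette \cite{Ro} takes over.

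\section{The generic Sylow theorems over a field}
Let $k_s$ be a separable closure of $k$ and $\Gamma=\Gal(k_s/k)$. Subgroups and
automorphisms of algebraic groups are defined over the base field unless we say
otherwise. Put $\ell_*=\ell$ if $\ell$ is odd and $\ell_*=4$ if $\ell=2$, and
let $K=k(\mu_{\ell_*})$ and $d=[K:k]$. The cyclotomic character
$\chi:\Gamma\to\BZ_\ell^\times$ factors as $\chi=\omega\psi$, where $\omega$ has
order $d$ and $\psi(\Gamma)=1+\ell^m\BZ_\ell$ with $\ell^m\ge\ell_*$. If
$\psi=1$ we put $m=\infty$ and $\BZ/\ell^m=\BQ_\ell/\BZ_\ell$. For a group over
an extension $k'$ of $k$, this notation refers to $k'$.

We say that $k$ has {\em dimension $\le1$} if it is perfect and $\Gamma$ has
cohomological dimension $\le1$. Then $\Gamma$ is projective and torsion-free,
and $H^1(k,\bH)\to H^1(k,\bH/\bH^0)$ is bijective for every linear algebraic
group $\bH$; in particular connected reductive groups are quasi-split (see
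\cite[I.5.9, III.2.3, III.2.4]{CG}).

\begin{definition}
The field $k$ is {\em $\ell$-cyclotomic} if $k(\mu_{\ell^\infty})$ has no finite
extension of degree divisible by $\ell$, that is, if $\Ker\chi$ is a
pro-$\ell'$-group.
\end{definition}
Both properties pass to finite extensions. If $k$ has both, a Sylow
$\ell$-subgroup of $\Ker\psi$ is finite, hence trivial. Then $\Ker\psi$ is a
normal $\ell$-complement in $\Gamma$, with procyclic quotient.

\subsection*{$\Phi$-tori}
For a torus $\bT$ with cocharacter group $Y(\bT)$, we let $\gamma\in\Gamma$ act
on $V(\bT)=Y(\bT)\otimes\overline\BQ_\ell$ by
$\theta(\gamma)=\omega(\gamma)\gamma$, and we denote by $E(\bT)$ the space of
fixed vectors. We write $\bT(k)_\ell$ for the group of $\ell$-elements of
$\bT(k)$.

\begin{definition}
A {\em $\Phi$-torus} is a torus $\bS$ split by $K$ such that
$\Phi_d(\sigma)=0$ on $Y(\bS)$, where $\sigma$ generates $\Gal(K/k)$ and
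$\Phi_d$ is the $d$-th cyclotomic polynomial. The {\em Sylow $\Phi$-tori} of a
connected reductive group are its maximal $\Phi$-subtori. The group is {\em
$\Phi$-isotropic} if it contains a non-trivial $\Phi$-torus.
\end{definition}
Any torus $\bT$ has a largest $\Phi$-subtorus $\bT_\Phi$, and $V(\bT_\Phi)$ is
the sum of the conjugates of $E(\bT)$ under the automorphisms of
$\overline\BQ_\ell$. So $\bT_\Phi$ has dimension $\varphi(d)\dim E(\bT)$, and it
is the smallest $k_s$-subtorus whose space $V$ contains $E(\bT)$. For a descent
of scalars along a finite separable extension we have
$E(R_{k'/k}\bT')\simeq E(\bT')$. Hence $R_{k'/k}\bM$ is $\Phi$-isotropic if and
only if $\bM$ is.

\begin{lemma}\label{tori}
Let $\bT$ be a torus and $\Lambda=E(\bT)\cap(Y(\bT)\otimes\BZ_\ell)$.
\begin{enumerate}
\item $\bT(k)_\ell$ contains $\Lambda\otimes\BZ/\ell^m$, with equality if
$\theta(\Gamma)$ is an $\ell'$-group.
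\item If $k$ is $\ell$-cyclotomic of dimension $\le1$, or real closed, then
$\bT(k)/\bT(k)_\ell$ is uniquely $\ell$-divisible.
\item Assume that $\bT$ splits over a Galois extension of degree prime to
$\ell$. If a finite $\ell$-group $Q$ acts on $\bT$ and $H^1(Q,Y(\bT))=0$, then
$H^1(Q,\bT(k)/\bT(k)_\ell)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $\Gamma$ acts on
$D=\bT(k_s)_\ell\simeq Y(\bT)\otimes\BQ_\ell/\BZ_\ell$ by $\psi\theta$, whence
the inclusion in (1). If $\theta(\Gamma)$ is an $\ell'$-group, the image of
$(\psi,\theta)$ is $\psi(\Gamma)\times\theta(\Gamma)$ and
$D^{\theta(\Gamma)}=\Lambda\otimes\BQ_\ell/\BZ_\ell$, whence equality.

As $\bT(k_s)/D$ is uniquely $\ell$-divisible, the first case of (2) follows if
$H^1(k,D)=0$. We have $H^1(k,D)=H^1(\psi(\Gamma),D')$, where $D'=D^{\Ker\psi}$
is divisible. This is zero if $\psi=1$. Otherwise it is the cokernel of
$\gamma-1$ on $D'$, where $\psi(\gamma)$ generates $\psi(\Gamma)$; it is zero
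because $1$ is not an eigenvalue of $\psi(\gamma)\theta(\gamma)$. If $k$ is real
closed, $\bT(k)$ is a product of copies of $k^\times$, $K^\times$ and the norm
one group of $K$, and (2) is clear.

For (3), let $k_1$ be the given extension and
$U=k_1^\times/\mu_{\ell^\infty}(k_1)$. Localizing at $\ell$ does not change
$H^1(Q,-)$. After localization $U$ is flat and
$\bT(k)/\bT(k)_\ell=(Y(\bT)\otimes U)^{\Gal(k_1/k)}$ is a direct summand of the
$Q$-module $Y(\bT)\otimes U$, whose $H^1$ is $H^1(Q,Y(\bT))\otimes U=0$.
\end{proof}

\begin{lemma}\label{infinite}
An $\ell$-subgroup $A$ of $\bG(k)$ has a normal subgroup
$A^0\simeq(\BQ_\ell/\BZ_\ell)^r$ of finite index, whose Zariski closure is a
$\Phi$-torus.
\end{lemma}
\begin{proof}
The existence of $A^0$ holds for any linear $\ell$-group in characteristic other
than $\ell$ (see \cite[2.6, 9.1]{We}). Since $A^0$ is divisible and consists of
commuting semisimple elements, its closure is a torus $\bS$. The Tate module of
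$A^0$ is fixed by $\psi\theta$. If it is not zero then $\psi=1$, since $\theta$
has finite image. So it lies in $E(\bS)$, and $A^0\subset\bS_\Phi$.
\end{proof}

\subsection*{Complex reflection groups}
For cyclic $\Theta$ the next proposition is due to Springer \cite{Sp} and to
Lehrer and Springer \cite{LS}; the same ideas give the general case.
\begin{proposition}\label{springer}
Let $W\subset\GL(V)$ be a finite reflection group over $\overline\BQ_\ell$,
normalized by a finite group $\Theta\subset\GL(V)$. Let $I$ be the augmentation
ideal of the ring of $W$-invariants, and let $d_1,\ldots,d_a$ be the degrees of
a homogeneous basis of $(I/I^2)^\Theta$. The maximal subspaces contained in
$\cX=\{v\in V\mid\Theta v\subset Wv\}$ have dimension $a$ and are $W$-conjugate.
If $E$ is one of them, every coset $W\theta$ with $\theta\in\Theta$ has an
element fixing $E$ pointwise, and $N_W(E)/C_W(E)$ is a reflection group on $E$
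with degrees $d_1,\ldots,d_a$.
\end{proposition}
\begin{proof}
A $\Theta$-stable graded complement to $I^2$ in $I$ identifies $V/W$ with a
vector space on which $\Theta$ acts linearly. The fixed subspace $F$ has
coordinates of degrees $d_1,\ldots,d_a$, and its preimage in $V$ is $\cX$. Now
$\cX$ is the union, over all maps $f:\Theta\to W$, of the subspaces
$\bigcap_\theta\Ker(f(\theta)\theta-1)$. Their images are closed and $F$ is
irreducible, so one of them, $E$, maps onto $F$. Thus $\cX=\bigcup_{w\in W}wE$.
A general point of $E$ lies in no other translate of $E$, so the finite morphism
$E/N_W(E)\to F$ is birational. It is an isomorphism since $F$ is normal, and the
Shephard--Todd--Chevalley theorem gives the last assertion.
\end{proof}

\subsection*{Sylow $\Phi$-tori}
Let $\bG$ be connected reductive, with maximal torus $\bT$ and Weyl group $W$.
We apply \ref{springer} to $V(\bT)$ and $\Theta=\theta(\Gamma)$. A change of
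$\bT$ alters each $\theta(\gamma)$ only by an element of $W$. So the degrees
$d_1,\ldots,d_a$ and the group $\bar\Theta(\bG)=W\Theta/W$ depend only on $\bG$.
For finite fields, (1) and (2) below are in \cite{BM}.

\begin{proposition}\label{generic}
Assume that $d=1$ or that $k$ has dimension $\le1$. Let $\bS$ be a Sylow
$\Phi$-torus of $\bG$ and $W_\Phi=N_\bG(\bS)(k)/C_\bG(\bS)(k)$.
\begin{enumerate}
\item The Sylow $\Phi$-tori are conjugate under $\bG(k)$.
\item $W_\Phi$ acts faithfully on $E(\bS)$ as a reflection group. If $k$ has
dimension $\le1$, then $\dim E(\bS)=a$ and the degrees are $d_1,\ldots,d_a$.
\item If $d=1$ or $\ell$ is odd, some finite $\ell$-subgroup $\tilde Q$ of
$N_\bG(\bS)(k)$ maps onto a Sylow $\ell$-subgroup of $W_\Phi$, isomorphically if
$\ell$ is odd.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the Tits group $\tilde W$ of a pinned group \cite{T66}, a finite subgroup
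of the normalizer of the torus which maps onto the Weyl group with kernel a
$2$-group.

If $d=1$ then $\bS$ is a maximal split torus, and (1) and (2) are in
\cite[4.21, 5.3]{BT}. By \cite[7.2]{BT}, $\bS$ is a maximal torus of a split
reductive subgroup with Weyl group $W_\Phi$, whose Tits group gives (3).

Let $k$ have dimension $\le1$, and let $E$ be a maximal subspace of $\cX$. Then
$C_W(E)$ is the Weyl group of the system $\Sigma_E$ of roots vanishing on $E$.
Fix a positive system $\Sigma_E^+$. For each $\gamma\in\Gamma$ there is a unique
$w_\gamma\in W$ such that $w_\gamma\theta(\gamma)$ fixes $E$ pointwise and
$w_\gamma\gamma$ preserves $\Sigma_E^+$. By uniqueness $(w_\gamma)$ is a cocycle.
It lifts to a cocycle of $N_\bG(\bT)$, which is of the form $g\inv\gamma(g)$
with $g\in\bG(k_s)$. Then $g\bT g\inv$ is defined over $k$ and
$E(g\bT g\inv)=gE$. We may choose $E\supset E(\bT)$; then the $w_\gamma$ fix
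$E(\bT)$ pointwise, and $g$ can be taken in $C_\bG(\bT_\Phi)$. This shows that
$\dim E(\bS)=a$ for every Sylow $\Phi$-torus $\bS$.

Let $\bS\subset\bT$ and $\bS'\subset\bT'$ be two of them, and put
$\bL=C_\bG(\bS)$ and $E=E(\bS)$. By \ref{springer} some $g\in\bG(k_s)$ sends
$(\bT,E)$ to $(\bT',E(\bS'))$, hence $\bS$ to $\bS'$. The cocycle
$g\inv\gamma(g)$ fixes $E$ pointwise, so it lies in $\bL$, and $H^1(k,\bL)=1$
gives (1). It also gives $W_\Phi=(N_\bG(\bS)/\bL)(k)$. An element of $W$
normalizes $\bS$ and commutes with $\Gamma$ on $Y(\bS)$ if and only if it
preserves $E$, since it then preserves all the conjugates of $E$. Hence
$W_\Phi=N_W(E)/C_W(E)$, which proves (2).

For (3) let $\ell$ be odd, and carry out the construction of $(w_\gamma)$ with
the torus $\bT$ of a $\Gamma$-stable pinning. The stabilizer of $\Sigma_E^+$ in
$N_W(E)$ is a complement to $C_W(E)$. It commutes with the $w_\gamma\gamma$,
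because the commutators fix $E$ pointwise and preserve $\Sigma_E^+$. Let $Q$ be
a Sylow $\ell$-subgroup of this stabilizer, and $\tilde Q\simeq Q$ a Sylow
$\ell$-subgroup of the preimage of $Q$ in $\tilde W$. By the Frattini argument
each $w_\gamma\gamma$ lifts to an element of $\tilde W\rtimes\Gamma$ which
normalizes, hence centralizes, $\tilde Q$. As $\Gamma$ is projective, we can
choose these lifts $n_\gamma\gamma$ so that $(n_\gamma)$ is a cocycle. If
$n_\gamma=g\inv\gamma(g)$, then $g\tilde Qg\inv$ lies in $\bG(k)$ and has the
required property for $(g\bT g\inv)_\Phi$.
\end{proof}

\begin{lemma}\label{aniso}
Let $k$ have dimension $\le1$, and let $\bM$ be absolutely simple, adjoint and
not $\Phi$-isotropic. Then $d>2$, so that $\ell\ge5$; moreover $\ell$ does not
divide $|W|$, and $\bM$ has no automorphism of order $\ell$.
\end{lemma}
\begin{proof}
By \ref{generic}(2) we have $(I/I^2)^\Theta=0$. If $d\le2$ the quadratic
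invariant is fixed by $\Theta$, so $d>2$. Suppose that $\ell\ge5$ divides $|W|$.
Then either $\bM$ is classical and $\sum x_i^{\ell-1}$ is a basic invariant, or
$\bM$ has type $E$, $\ell\in\{5,7\}$ and there is a basic invariant of degree
$12$. This invariant is fixed by the diagram automorphisms and $d$ divides its
degree, a contradiction. Finally, an automorphism of order $\ell$ would be
inner, so would lie in a maximal torus, on which $\theta(\Gamma)$ is an
$\ell'$-group. This contradicts \ref{tori}(1).
\end{proof}
Consequently, if $k$ has dimension $\le1$ and the derived group of a connected
reductive group $\bL$ is not $\Phi$-isotropic, the $\ell$-elements of $\bL(k)$
are central. They lie in $Z^0\bL$, since $|Z\bL/Z^0\bL|$ divides the order of
the Weyl group.

\section{Structure and conjugacy of the Sylow $\ell$-subgroups}
\begin{definition}
Let $\bG$ be connected reductive with root datum $(X,\Sigma,Y,\Sigma^\vee)$.
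Following \cite{He}, we call $\ell$ {\em pretty good} for $\bG$ if it is good
and neither $X/\BZ\Sigma$ nor $Y/\BZ\Sigma^\vee$ has $\ell$-torsion.
\end{definition}
When $k$ is finite and $\bG$ is a descent of scalars of a quasi-simple group,
the next statement is \cite[Theorem 3.2]{EM}, apart from the splitting, for
which see \cite[4.10.2]{GLS}.

\begin{theorem}\label{main}
Let $\bG$ be a connected reductive group over $k$. Assume one of the following.
\begin{itemize}
\item[(A)] The field $k$ is $\ell$-cyclotomic of dimension $\le1$.
\item[(B)] The prime $\ell$ is pretty good for $\bG$; the group $\bG$ splits
over a finite extension of degree prime to $\ell$; and either $d=1$, or $\ell$
is odd and $k$ has dimension $\le1$.
\end{itemize}
Let $\bS$ be a Sylow $\Phi$-torus and $\bZ=Z^0C_\bG(\bS)$. Then:
\begin{enumerate}
\item The Sylow $\ell$-subgroups of $\bG(k)$ are conjugate under $\bG(k)$.
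\item One of them, $P$, normalizes $\bS$. It is an extension of
$P\cap C_\bG(\bS)=\bZ(k)_\ell$ by a Sylow $\ell$-subgroup of $W_\Phi$, and the
extension splits if $\ell$ is odd.
\item $\bZ(k)_\ell$ is its own centralizer in $P$. In particular $P$ is abelian
if and only if $W_\Phi$ is an $\ell'$-group.
\end{enumerate}
Moreover, if $\bar\Theta(\bG)$ is an $\ell'$-group, as it always is in case
{\rm(B)}, then $\bZ(k)_\ell=\bS(k)_\ell\simeq(\BZ/\ell^m)^{\dim\bS/\varphi(d)}$.
\end{theorem}
Case (A) covers finite fields and their algebraic extensions, algebraically
closed fields, and quasi-finite fields with $m<\infty$. If $\bG$ is absolutely
quasi-simple and $\ell\ge7$, with $\ell\nmid n$ in type $A_{n-1}$, the first two
conditions of (B) hold by \cite{T92}. So the theorem applies to every such
group, isotropic or not, over every field containing $\mu_\ell$.

\subsection*{Groups of type $A$}
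We begin by locating the only obstacle to the induction.
\begin{lemma}\label{key}
Let $\bM$ be absolutely simple and adjoint, with $\bar\Theta(\bM)$ an
$\ell'$-group, and assume that $\ell$ is good for $\bM$ or that $\ell\ge5$. Let
$z\in\bM(k)$ have order $\ell$, and put $\bC=C_\bM(z)^0$. Assume that
$z\in Z^0\bC$ and $E(Z^0\bC)=0$.
\begin{enumerate}
\item $\bM$ has type $A_{n-1}$ with $\ell\mid n$, and over $k_s$ a matrix
representing $z$ has $\ell$ eigenvalues, each of multiplicity $n/\ell$.
\item If $\theta(\Ker\psi)$ acts on $V(Z^0\bC)$ as an $\ell'$-group, then
$\bar\Theta(\bM)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\bT$ be a maximal torus of $\bC$. By \ref{tori}(1), the image of
$\theta(\Gamma)$ on $V(Z^0\bC)$ has order divisible by $\ell$. Since
$\bar\Theta(\bM)$ is an $\ell'$-group, some $w\in\theta(\Gamma)\cap W$ acts
there with order $\ell$. As $\Gamma$ acts through $\theta$ on the $\ell$-torsion
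subgroup $Y(\bT)/\ell Y(\bT)$ of $\bT$, the element $w$ fixes $z$. So $\ell$
divides the order of $C_\bM(z)/\bC$, a group which embeds in the centre of the
simply connected cover $\bM_\sco$. By the assumption on $\ell$, the type is
$A_{n-1}$ with $\ell\mid n$.

Write $Y(\bT)=\BZ^n/\BZ$ and $\theta(\gamma)=\eps(\gamma)\pi_\gamma$, where
$\pi_\gamma$ is a permutation and $\eps(\gamma)\in\BZ_\ell^\times$ has order
dividing $\ell-1$. View $z$ as a non-constant function
$\{1,\ldots,n\}\to\BF_\ell$, defined up to an additive constant. Since
$\theta(\gamma)$ fixes $z$, the permutation $\pi_\gamma$ permutes the fibres of
this function by an affine map of $\BF_\ell$ with linear part $\eps(\gamma)$.
For $w$ this map is a non-zero translation, whence (1).

In (2) we may assume $\ell$ odd. The image of $\Gamma$ in the affine group is
then a quotient of the image of $\theta(\Gamma)$ on $V(Z^0\bC)$, so it has a
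normal $\ell$-complement. It contains the translations, which are their own
centralizer; hence it consists of translations, and $\eps=1$.
\end{proof}

If $\bM$ has type $A_{n-1}$ and $\bar\Theta(\bM)=1$, then $d\le2$. If $d=1$ the
group $\bM$ is of inner type; if $d=2$ and $n>2$ it is of outer type and becomes
inner over $K$. We shall meet it in the form $\bM=\tilde\bM/\bU$, with $\bU$ the
centre of $\tilde\bM$, in one of two situations:
\begin{equation}\label{forms}
\begin{aligned}
&d=1,\quad\tilde\bM=\GL_r(D),\text{ with $D$ central division of degree prime to
}\ell;\\
&d=2,\quad k\text{ has dimension}\le1,\quad\tilde\bM=\mathrm U_n(K/k).
\end{aligned}
\end{equation}
In both, $\bU$ is a $\Phi$-torus of dimension one,
$\bU(k)_\ell\simeq\BZ/\ell^m$, and $\tilde\bM(k)\to\bM(k)$ is surjective.

\begin{lemma}\label{typeA}
In the situation \eqref{forms}, let $A\ne1$ be a finite $\ell$-subgroup of
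$\bM(k)$ each of whose elements lifts to an $\ell$-element of $\tilde\bM(k)$.
Then $A$ normalizes a non-trivial $\Phi$-torus of $\bM$.
\end{lemma}
\begin{proof}
A lift has finite order if and only if its reduced norm has. So the lifts of
finite order form a group, which is nilpotent. Its $\ell$-elements form an
extension $\tilde A$ of $A$ by $\bU(k)_\ell$. If $m=\infty$ this group is not
locally cyclic, and we replace it by a finite non-cyclic subgroup which maps
onto $A$ and contains $\mu_{\ell_*}$.

Suppose that $\tilde A$ is not cyclic. Its centre contains $\mu_{\ell_*}$, so it
is not dihedral, semidihedral or quaternion. By \cite[5.4.10]{Go} it has a
non-cyclic elementary abelian normal subgroup. This subgroup has at least two
eigenspaces on the natural module. They are permuted by $\tilde A$, and in the
unitary case they are orthogonal. The elements acting on each of them by a
scalar in $\bU$ form a non-central $\Phi$-torus normalized by $\tilde A$.

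Suppose that $\tilde A=\langle g\rangle$, and let $e=|A|$. Then $\zeta=g^e$
generates $\bU(k)_\ell$. The eigenvalues of $g$, with their multiplicities, are
permuted by the maps $\lambda\mapsto\lambda^{\psi(\gamma)}$, which act
transitively on the $e$-th roots of $\zeta$. If $d=1$, it follows that $k[g]$ is
a field of degree $e$. Then $D\otimes k[g]$ is a division algebra, since the
degrees are coprime. If $(v_i)$ is a basis of $D^r$ over it, $g$ is monomial in
the $D$-basis $(g^jv_i)_{0\le j<e}$, so normalizes a non-central split torus.

If $d=2$, it follows that $g$ has characteristic polynomial
$(x^e-\zeta)^{n/e}$. So $g$ is conjugate over $k_s$ to a matrix which, in an
orthonormal basis, is monomial with entries in $\bU(k)$. Its centralizer being
connected, it is conjugate to that matrix over $k$, and it normalizes a
conjugate of $\bU^n$.
\end{proof}

\subsection*{Stable Sylow $\Phi$-tori}
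Let $\bM$ be absolutely simple and adjoint over a finite separable extension
$k'$, and let a finite $\ell$-group $A$ act faithfully on $R_{k'/k}\bM$. It
permutes the simple factors over $k_s$ and commutes with the transitive action
of $\Gamma$ on them. So the stabilizer $A_0$ of the factor $\bM$ stabilizes
every factor, is normal in $A$, and acts faithfully on $\bM$. Let
$\Gamma'=\Gal(k_s/k')$, and let $\Gamma''=\Gal(k_s/k'')$ be the stabilizer of the
$A$-orbit of $\bM$. Then $\Gamma'$ is normal of index $|A/A_0|$ in $\Gamma''$.
For $\gamma\in\Gamma''$ there is $a_\gamma\in A$, unique modulo $A_0$, such that
$a_\gamma\gamma$ stabilizes $\bM$. If $A_0=1$ these elements define a $k''$-form
$\bM''$ of $\bM$, and the group of fixed points of $A$ is $R_{k''/k}\bM''$.

\begin{proposition}\label{stableA}
In case {\rm(A)}, every finite $\ell$-group $A$ of automorphisms of $\bG$
stabilizes a Sylow $\Phi$-torus.
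\end{proposition}
\begin{proof}
We use induction on $\dim\bG$. Choosing a Sylow $\Phi$-torus of $\bG$ amounts to
choosing one in each $k$-simple factor of $\bG_\ad$. It is enough to treat one
factor in each $A$-orbit, with its stabilizer. So we may assume that
$\bG=R_{k'/k}\bM$ as above, that $\bG$ is $\Phi$-isotropic and that $A\ne1$.

It suffices to find a proper $A$-stable connected reductive subgroup which is
$\Phi$-isotropic. Indeed, by induction $A$ then stabilizes a $\Phi$-torus
$\bS_0\ne1$, and next a Sylow $\Phi$-torus of the proper subgroup
$C_\bG(\bS_0)$. The latter contains $\bS_0$, so is a Sylow $\Phi$-torus of
$\bG$.

If $A_0=1$ we take $R_{k''/k}\bM''$. It is $\Phi$-isotropic by \ref{aniso} when
$\ell\le3$. When $\ell\ge5$ the group $\bar\Theta(\bM'')$ is an $\ell'$-group,
hence equal to $\bar\Theta(\bM)$, and we apply \ref{generic}(2).

Assume $A_0\ne1$. The intersection $A_1$ of $A$ with the image of $\bG_\sco(k)$
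is normal in $A$ and contained in $A_0$. Choose $z\in A_0\cap Z(A)$ of order
$\ell$, with $z\in A_1$ if $A_1\ne1$. The identity component $\bC$ of the fixed
points of $z$ on $\bM$ is reductive, and $R_{k'/k}\bC$ is $A$-stable. So we may
assume that $\bC$ is not $\Phi$-isotropic.

We check the hypotheses of \ref{key} over $k'$. If $\ell\ge5$ then $z$ is inner,
and it lies in $Z^0\bC$ by the remark following \ref{aniso}. If $\ell\le3$ then
$\bC$ is a torus by \ref{aniso}. Over $k_s$, the automorphism $z$ stabilizes a
Borel subgroup and a maximal torus of it \cite[7.5]{St}. If it moved a positive
root, the sum of the $\ell$ translates of a root vector would be a non-zero
nilpotent element of the Lie algebra of $\bC$. Hence $z$ is an element of this
torus, on which no root is trivial. The order of such an element is at least the
Coxeter number, so $\bM$ has type $A_{n-1}$ with $n\le\ell$, and again \ref{key}
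applies.

We get $\bar\Theta(\bM)=1$. Thus $d\le2$ over $k'$, the group $\bC$ is a torus
by \ref{aniso}, and $n=\ell$ by \ref{key}(1). We are in the situation
\eqref{forms}, and $A_0\subset\bM(k')$. A lift of $z$ to $\bM_\sco(k')$ would
have as eigenvalues a coset of $\mu_\ell$ with product $1$, so they would lie in
$\mu_{\ell_*}$. Its eigenlines would then identify $\bC$ with the $\Phi$-torus
$\bU^\ell/\bU$. Therefore $A_1=1$, and the determinant embeds $A_0$ in
$\bU(k')/\bU(k')^\ell$. This group has order at most $\ell$ by \ref{tori}(2), so
$A_0=\langle z\rangle$.

As $z$ centralizes $\bC$, the elements $\omega(\gamma)a_\gamma\gamma$ define an
action of $\Gamma''$ on $V(\bC)$ which extends $\theta$. It takes values in the
product of $W$ with a group of scalars, and the Sylow $\ell$-subgroups of this
product have order $\ell$. If $\Gamma'\ne\Gamma''$, a Sylow $\ell$-subgroup of
$\Gamma'$ consists of $\ell$-th powers in a procyclic Sylow $\ell$-subgroup of
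$\Gamma''$. Then $\theta(\Gamma')$ is an $\ell'$-group, which contradicts
\ref{tori}(1) since $z\in\bC(k')$. So $A=\langle z\rangle$. By \ref{tori}(2),
$z$ lifts to an $\ell$-element of $\tilde\bM(k')$, and \ref{typeA} provides the
required subgroup.
\end{proof}

In case (B) we fix an extension $k_1\supset K$ of degree prime to $\ell$ over
$k$ which splits $\bG$. The centralizer $\bL$ of a $\Phi$-torus becomes a split
Levi subgroup over $k_1$. In particular $\Gamma$ acts on the based root datum of
$\bL$ through an $\ell'$-group.

\begin{proposition}\label{stableB}
In case {\rm(B)}, every $\ell$-subgroup $A$ of $\bG(k)$ normalizes a Sylow
$\Phi$-torus. If $\bS$ is any such torus and $\bL=C_\bG(\bS)$, an element of $A$
which stabilizes a $k$-simple factor of $\bL_\ad$ acts trivially on it.
\end{proposition}
\begin{proof}
Let $\bS$ be maximal among the $\Phi$-tori normalized by $A$, and let
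$\bL=C_\bG(\bS)$. By \ref{infinite} the closure of $A^0$ is a $\Phi$-torus; it
centralizes $\bS$, so lies in $\bS$. Thus $A$ acts on $\bL$ through a finite
group. Let $R_{k'/k}\bM$ be a $k$-simple factor of $\bL_\ad$, with
$k'\subset k_1$. As $[k':k]$ is prime to $\ell$, the stabilizer of this factor
in $A$ induces a group $\bar A$ of automorphisms of $\bM$. By maximality of
$\bS$, we have $\bS=(Z^0\bL)_\Phi$, and $\bar A$ stabilizes no non-trivial
$\Phi$-torus of $\bM$. It is enough to prove that $\bar A=1$: this gives the
second assertion, and shows that $\bM$ is not $\Phi$-isotropic, whence the
first.

The group $\bar A$ consists of inner automorphisms. This is clear for
$\ell\ge5$. For $\ell=3$ the factors of $\bG$ are classical, and no element of
$\bG$ induces triality on a factor of a Levi subgroup. For $\ell=2$ they have
type $A$, and no element induces an outer automorphism on such a factor.

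Suppose that $z\in Z(\bar A)$ has order $\ell$. Since $\ell$ is good,
$\bC=C_\bM(z)^0$ is a Levi subgroup over $k_s$ (see \cite[\S13.2]{CE}). Its
centre is connected because $\bM$ is adjoint; it contains $z$ and is
$\bar A$-stable. So \ref{key}(1) applies, and $\bM$ has type $A_{n-1}$ with
$\ell\mid n$. By Lemma \ref{lifting}, each element of $\bar A$ lifts to an
$\ell$-element of $\GL_n(k_1)$. Applied to $z$, this shows that $Z^0\bC$ splits
over $k_1(\mu_{\ell^\infty})$. Hence \ref{key}(2) applies, and as $k_1$ splits
$\bM$ we are in the situation \eqref{forms} over $k'$.

Let $g\in\tilde\bM(k')$ lift an element of $\bar A$. For a large power $N$ of
$\ell$, the scalar $g^N$ is an $N$-th power in $\bU(k_1)$. Taking norms, we see
that it is an $N$-th power in $\bU(k')$. So $g$ can be chosen to be an
$\ell$-element, and \ref{typeA} gives a contradiction.
\end{proof}

\subsection*{Conjugacy in the normalizer}
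\begin{proof}[Proof of Theorem \ref{main}]
Put $N=N_\bG(\bS)(k)$ and $\bL=C_{\bG^0}(\bS)$. In case (A), the proof of (1)
will only use that $\bG^0$ is reductive.

Every $\ell$-subgroup $A$ normalizes a Sylow $\Phi$-torus. In case (B) this is
\ref{stableB}. In case (A) we apply \ref{stableA} to the centralizer in $\bG^0$
of the closure of $A^0$, on which $A$ acts through a finite group. By
\ref{generic}(1), to prove (1) and (2) it is now enough to find $P$ as in (2)
such that every $\ell$-subgroup $A$ of $N$ is $N$-conjugate to a subgroup of
$P$. Note that $A^0\subset\bS$ for such an $A$.

{\em Case} (A). By \ref{aniso}, the group induced on a $k$-simple factor of
$\bL_\ad$ by its stabilizer in $A$ satisfies $A_0=1$. Choose a Borel subgroup of
$\bM''$ and a maximal torus of it, for one factor in each $A$-orbit. We obtain
an $A$-stable pair $\bT\subset\bB$ formed of a maximal torus and a Borel
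subgroup of $\bL$. Such pairs are conjugate under $\bL(k)$, so we may fix one
and assume that $A$ lies in its stabilizer $N'$ in $N$. The group $N'$ is an
extension of $\bT(k)$ by the finite group $N/\bL(k)$, and
$\bT(k)_\ell=\bZ(k)_\ell$ by the remark following \ref{aniso}.

By \ref{tori}(2), finite $\ell$-groups have trivial $H^2$ and $H^1$ with
coefficients in $\bT(k)/\bT(k)_\ell$. The first vanishing gives an extension
$P\subset N'$ of $\bT(k)_\ell$ by a Sylow $\ell$-subgroup of $N/\bL(k)$. The
second shows that $A$ is $N'$-conjugate to a subgroup of $P$. For $\bG$
connected and $\ell$ odd, a conjugate of the group $\tilde Q$ of
\ref{generic}(3) splits the extension.

{\em Case} (B). The group $X/\BZ\Sigma_\bL$, where $\Sigma_\bL$ is the root
system of $\bL$, has no $\ell$-torsion. So $Z\bL/\bZ$ has order prime to $\ell$,
and by \ref{stableB} the $\ell$-elements of $\bL(k)$ are those of $\bZ(k)$. We
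take $P=\bZ(k)_\ell\tilde Q$, with $\tilde Q$ as in \ref{generic}(3). We may
assume that $A$ contains $\bZ(k)_\ell$ and that its image $Q$ in $W_\Phi$ lies
in that of $P$.

The groups $A$ and $P$ give two actions $\alpha$ and $\beta$ of $Q$ on
$\bL_\ad$, and each $\alpha_q\beta_q\inv$ lies in the image $\bar L$ of $\bL(k)$
in $\bL_\ad(k)$. Choose representatives $\bM_i$ of the $Q$-orbits of $k$-simple
factors. Define $x\in\bL_\ad(k)$ to be $\alpha_q\beta_q\inv$ on the factor
$q\bM_i$; this is well defined by \ref{stableB}. Then
$\alpha_q=x\beta_qx\inv$ for all $q$, so the class of $x$ in
$\bL_\ad(k)/\bar L$ is fixed by $Q$.

This quotient embeds in the flat cohomology group $H^1(k,Z\bL)$, which has
exponent prime to $\ell$, as restriction to $k_1$ shows. So the class of $x$ is
the $Q$-norm of the class of some $y$. Write $y$ as a product of elements $y_j$,
each in a single factor. By \ref{stableB} the $\beta$-translates of $y_j$
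commute, so their product over $Q$ is fixed by $\beta$. Hence $x$ has the same
class as a $\beta$-fixed element, and we may take $x\in\bar L$.

After conjugating $A$ by $\bL(k)$ we thus have $\alpha=\beta$, that is
$A\subset Z\bL(k)P$. It remains to see that the group
$$H^1(Q,Z\bL(k)/\bZ(k)_\ell)=H^1(Q,\bZ(k)/\bZ(k)_\ell)$$
is zero. Let $W'$ be the preimage of $Q$ in $N_W(W_\bL)$. Since
$Y(\bZ)=Y^{W_\bL}$, inflation embeds the $\ell$-group $H^1(Q,Y(\bZ))$ in
$H^1(W',Y)$, which has no $\ell$-torsion by Lemma \ref{pretty}. We conclude by
\ref{tori}(3).

We prove (3). The group $W_\Phi$ acts faithfully on the lattice $\Lambda$ of
$\bS$, hence on $\Lambda/\ell_*\Lambda$ by Minkowski's lemma. This module lies
in $\bS(k)_\ell$ by \ref{tori}(1).

For the last assertion take a maximal torus of $\bL$. If $\theta(\gamma)\in W$,
it fixes $E(\bS)$ pointwise, so lies in $W_\bL$ and acts trivially on $V(\bZ)$.
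Thus $\theta(\Gamma)$ acts on $V(\bZ)$ through $\bar\Theta(\bG)$, and
\ref{tori}(1) applies to $\bZ$ and to $\bS$.
\end{proof}

\begin{remark}
For $k$ finite and $\bG$ quasi-simple, $\ell$ divides $|\bar\Theta(\bG)|$ in the
three families of exceptions of \cite[Theorem 3.2]{EM}, and also for $\ell=2$ in
type ${}^2D_{2n}$. This last case is not listed in the July 2016 version of that
paper, but it is an exception too: $|\bZ(k)/\bS(k)|=q\pm1$ is even.
\end{remark}

\section{The range of Sylow's theorem}
We first determine the fields.
\begin{theorem}\label{fields}
For a perfect field $k$ and a prime $\ell$ other than its characteristic,
consider the following conditions.
\begin{itemize}
\item[$(1_\ell)$] The field $k$ is $\ell$-cyclotomic.
\item[$(2_\ell)$] Sylow's theorem holds for $\ell$ in $\bG(k)$ for every linear
algebraic group $\bG$.
\item[$(3_\ell)$] It holds for every connected semisimple group $\bG$.
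\end{itemize}
If one of them holds for all such $\ell$, so do the other two. If $k$ has
dimension $\le1$, they are equivalent for each $\ell$.
\end{theorem}
\begin{proof}
We show that $(3_\ell)$ implies $(1_\ell)$ over any field. If $(1_\ell)$ fails,
some element of $\Ker\chi$ has order $\ell$ on a finite Galois extension
containing $K$. Let $k'$ be its fixed field there, and
$\Omega=k'(\mu_{\ell^\infty})$. By Kummer theory some $x\in k'^\times$ is not an
$\ell$-th power in $\Omega$. Take $\bG=R_{k'/k}\PGL_\ell$, and let
$\nu:\PGL_\ell(k')\to\Omega^\times/\Omega^{\times\ell}$ be given by the
determinant. The companion matrix of $t^\ell-x$ gives an element of order $\ell$
outside $\Ker\nu$, while the image of $\mu_{\ell_*}\wr\BZ/\ell$ is a non-abelian
$\ell$-subgroup of $\Ker\nu$.

If Sylow's theorem held, there would be a finite $\ell$-subgroup $A$ with
$\nu(A)\ne1$ and $A\cap\Ker\nu$ non-abelian. It normalizes a maximal $k'$-torus
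$\bT$ (see \cite[Theorem $3''$]{Se}), and $|A:A\cap\bT|\le\ell$. So
$A=(A\cap\Ker\nu)(A\cap\bT)$, and $\nu(s)\ne1$ for some $s\in A\cap\bT$. A lift
of $s$ to $\SL_\ell(k_s)$ is an $\ell$-element which some
$\gamma\in\Gal(k_s/\Omega)$ multiplies by a non-trivial scalar. On the
$\ell$-elements of the preimage of $\bT$, this $\gamma$ acts as an element of
the Weyl group, which must therefore be an $\ell$-cycle. An $\ell$-cycle has
only $\ell$ fixed points on $\bT$. So $|A|\le\ell^2$ and $A$ is abelian, a
contradiction.

Assume now $(1_\ell)$ for all $\ell$ other than the characteristic. If $\Gamma$
is torsion-free, its Sylow subgroups for these primes are torsion-free closed
subgroups of $\BZ_\ell^\times$. As the cohomological $p$-dimension in
characteristic $p$ is at most one, $k$ has dimension $\le1$. Otherwise, by the
Artin--Schreier theorem, $k$ has characteristic zero and has a real closure. The
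cyclotomic characters are then jointly faithful, so $\Gamma$ is abelian and the
real closure is Galois over $k$. It has no non-trivial $k$-automorphism, so $k$
is real closed.

It remains to prove $(2_\ell)$ when $k$ is $\ell$-cyclotomic of dimension
$\le1$, or real closed. Suppose first that $\bG^0$ is reductive. The first case
was treated in the proof of \ref{main}. In the second the $\Phi$-tori are the
anisotropic tori. The same proof applies, with $\bT=\bL$, given three facts
about a connected reductive group: its maximal anisotropic tori are conjugate,
their centralizers are tori, and any finite $\ell$-group of automorphisms
stabilizes one of them. Over $\BR$ the first two are classical. The third holds
because the $\ell$-group stabilizes a maximal compact subgroup, and then a
maximal torus of it by \cite{BS}. It suffices to know these facts for adjoint
groups. For a fixed root system and a fixed finite group they are first-order
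statements, so they hold over every real closed field by Tarski's principle.

In general, let $\mathbf R$ be the unipotent radical. The map
$\bG(k)\to(\bG/\mathbf R)(k)$ is surjective. Its kernel $\mathbf R(k)$ has a
finite filtration by normal subgroups of $\bG(k)$ with uniquely $\ell$-divisible
abelian quotients. So finite $\ell$-subgroups lift, uniquely up to conjugacy
under $\mathbf R(k)$. By \ref{infinite} a Sylow $\ell$-subgroup of the quotient
is an increasing union of finite groups, so it lifts to a subgroup $P$. Any
$\ell$-subgroup of $\bG(k)$ has a conjugate $A$ in $\mathbf R(k)P$. For each
finite subgroup of $A$, the elements of $\mathbf R(k)$ conjugating it into $P$
form a non-empty Zariski closed subset of $\mathbf R(k)$. By noetherianity these
subsets have a common point.
\end{proof}

We next determine the primes. The condition on $k^\times$ below holds for all
global fields.
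\begin{theorem}\label{primes}
Assume that $k$ contains $\mu_{\ell_*}$ and that $k^\times/k^{\times\ell}$ is
infinite. Let $\bG$ be a split connected reductive group. Then Sylow's theorem
holds for $\ell$ in $\bG(k)$ if and only if $\ell$ is pretty good for $\bG$.
\end{theorem}
\begin{proof}
The condition is sufficient by \ref{main}. Suppose that it fails, and let $\bT$
be a split maximal torus. By Lemma \ref{pretty} and restriction to a Sylow
subgroup, $H^1(Q,Y)\ne0$ for some $\ell$-subgroup $Q$ of $W$. The universal
coefficient theorem embeds $H^1(Q,Y)\otimes k^\times$ in $H^1(Q,\bT(k))$, which
is therefore infinite.

Let $B\subset\bT(k)$ be the $\ell_*$-torsion subgroup. No root is trivial on $B$
and $W$ acts faithfully on it, so $C_\bG(B)=\bT$. Using the Tits group, choose a
finite $\ell$-subgroup $A\supset B$ of $N_\bG(\bT)(k)$ with image $Q$. Each
cocycle $c:Q\to\bT(k)$ defines a homomorphism $A\to\bG(k)$,
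$a\mapsto c(\bar a)a$. An element conjugating one of these to another
centralizes $B$, so the two cocycles are cohomologous. Thus there are infinitely
many $\bG(k)$-classes of homomorphisms $A\to\bG(k)$.

On the other hand, for a Sylow $\ell$-subgroup $P$ there are only finitely many
$P$-classes of homomorphisms $A\to P$. Indeed, by \ref{infinite}, $P/P^0$ is
finite and $H^1(A,P^0)$ is finite for any action. So the Sylow $\ell$-subgroups
fall into infinitely many classes.
\end{proof}

\begin{remark}\label{open}
The condition on $k$ in case (B) of \ref{main} cannot be dropped. The Sylow
$3$-subgroups of $\SL_2(\BQ)$ have order $3$ and are conjugate under
$\GL_2(\BQ)$. The determinant indexes their $\SL_2(\BQ)$-classes by the quotient
of $\BQ^\times$ by $-1$ and the norms from $\BQ(\sqrt{-3})$, which is infinite.

We have not characterized the fields satisfying $(2_\ell)$ for a single prime
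without the assumption on the dimension; there we only show that $(1_\ell)$ is
necessary. Nor do we give an exact criterion in \ref{primes} when
$k^\times/k^{\times\ell}$ is finite.
\end{remark}

\section{Appendix}
This section contains the two facts on pretty good primes which were quoted in
the proofs.
\begin{lemma}\label{pretty}
The prime $\ell$ is pretty good if and only if $H^1(W',Y)$ has no $\ell$-torsion
for every subgroup $W'$ of $W$.
\end{lemma}
\begin{proof}
Let $G$ be the complex group with the given root datum and $T$ its maximal
torus. Then $H^1(W',Y)$ is the component group of $T^{W'}$, which is dual to the
torsion subgroup of the coinvariants $X_{W'}$.

Assume that $\ell$ is pretty good, and let $t\in T^{W'}$ be an $\ell$-element.
Then $C_G(t)$ is connected, is a Levi subgroup, and the component group of its
centre has order prime to $\ell$ (see \cite[\S13.2]{CE}). Its Weyl group
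contains $W'$, so $t\in Z^0C_G(t)\subset(T^{W'})^0$.

Conversely, localize at $\ell$ and assume that every $X_{W'}$ is torsion-free.
For $W'=\langle s_\alpha\rangle$ this gives $(1-s_\alpha)X=\BZ\alpha$. So for
every subsystem $\Sigma'$ the group $X/\BZ\Sigma'=X_{W(\Sigma')}$ is
torsion-free. Hence $\ell$ is good, $X/\BZ\Sigma$ is torsion-free, and $Y$ maps
onto the coweight lattice. The last fact implies $(1-c)Y=\BZ\Sigma^\vee$ for a
Coxeter element $c$. By transposition $Y/(1-c)Y$ has the same torsion as
$X_{\langle c\rangle}$, that is none.
\end{proof}

\begin{lemma}\label{lifting}
Let $\bG$ be split connected reductive over $k$, with $\ell$ pretty good. Let
$\bH$ be a quasi-simple factor of type $A_{n-1}$ of a split Levi subgroup, where
$\ell\mid n$. If an $\ell$-element $a\in\bG(k)$ normalizes $\bH$ and induces on
it an element of $\PGL_n(k)$, that element lifts to an $\ell$-element of
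$\GL_n(k)$.
\end{lemma}
\begin{proof}
As $Y/\BZ\Sigma^\vee$ has no $\ell$-torsion, $\bG$ has a central cover of degree
prime to $\ell$ with simply connected derived group, and $a$ lifts to a rational
$\ell$-element of this cover. So we may assume that the derived group is simply
connected. Then $\bH=\SL_n$, and the Weyl modules of the quasi-simple factor
$\bG_1$ of $\bG$ containing $\bH$ extend to $\bG$.

In one of these modules some exterior power $\bigwedge^jk^n$, with
$\ell\nmid j$, occurs as an $\bH$-submodule, and only once as a composition
factor. If $\bG_1$ is classical, take the natural module and $j=1$; outside type
$A$ the prime $\ell$ is odd, so $k^n$ is not self-dual. The other possibilities
for $(\bG_1,n)$ are $(E_6,5)$, $(E_7,5)$, $(E_7,7)$ and $(E_8,7)$. For these,
restrict through the subgroups of type $A_5$, $A_7$ and $A_8$ of $E_6$, $E_7$
and $E_8$, for which we have the character identities
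$$\textstyle 27=\bigwedge^2+2\bigwedge^5,\qquad
56=\bigwedge^2+\bigwedge^6,\qquad
248=\mathfrak{sl}_9+\bigwedge^3+\bigwedge^6.$$
Up to duality we can take $j=2$, $2$ and $3$ respectively.

The element $a$ preserves this submodule. Let $g\in\GL_n(k)$ induce the same
automorphism of $\bH$ as $a$. By Schur's lemma $a$ acts on the submodule as
$u\bigwedge^jg$ with $u\in k^\times$. If $N$ is the order of $a$, then $g^N$ is
a scalar $c$, and $u^Nc^j=1$. Since $j$ is prime to $N$, we have $c=b^N$ for
some $b\in k^\times$, and $b\inv g$ is the required lift.
\end{proof}

\end{document}
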